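\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RK}{{\mathfrak R}_{K\ge 0}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Dax}{Dax}
\def\co{\colon\thinspace}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[Nonnegatively curved metrics and knotted souls]
{Space of nonnegatively curved metrics and knotted souls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an open manifold $V$ carries a complete nonnegatively curved
metric for which the normal sphere bundle of a soul has no section.
We show that if the soul is orientable and has codimension at least three,
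then every path-component of the space of such metrics has homotopy classes
of infinite order, in explicit degrees. Classes of infinite order were
previously found only for certain products with spheres of large dimension.
For many $V$, such as the tangent bundle of $CP^2$, we show that infinitely
many rational homotopy groups are nonzero.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds are $C^\infty$, spaces of diffeomorphisms, embeddings and metrics
have the smooth compact-open topology, and homology and cohomology have
rational coefficients.

For a connected open manifold $V$ we write $\RK(V)$ for the space of complete
metrics of nonnegative sectional curvature on $V$. Each such metric has a
\emph{soul}, a closed totally convex submanifold whose normal bundle has total
space diffeomorphic to $V$~\cite{CG}. As in~\cite{BFK}, we say that $V$ is
\emph{indecomposable} if for some metric in $\RK(V)$ the normal sphere bundle
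of a soul has no section.

Examples with $\RK(V)$ disconnected appear in~\cite{KPT, BKS}.
Higher homotopy groups were first detected by Belegradek, Farrell and
Kapovitch~\cite{BFK}. Let $N$ be a tubular neighborhood of the soul of an
indecomposable $V$, and let $\iota_N$ be the map that extends pseudoisotopies
of $\partial N$ to diffeomorphisms of $N$. Their main theorem says that
$\ker\pi_{m-1}(\iota_N)$ is a subquotient of $\pi_m\RK(V)$ for $m\ge 2$.
For a list of vector bundles $U$ they deduced that $\RK(U\times S^l)$ has a
nonzero rational homotopy group for some large $l$. Explicit values of $l$ were
later given by Bustamante, Farrell and Jiang~\cite{BFJ}. Both papers work in the
pseudoisotopy stable range. Thus they need the auxiliary sphere, and they
reach only finitely many degrees for a given manifold.
Belegradek~\cite{Bel} found elements of order two in infinitely many degrees
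for certain spin manifolds. Tuschmann and Wiemeler~\cite{TW} obtained rational
classes in moduli spaces when the soul has codimension one and a torus factor.

We keep track of the soul itself rather than its neighborhood.
If $S$ is a closed submanifold of $V$, let $\Diff(V,S)$ be the group of
diffeomorphisms that map $S$ onto itself, and for $m\ge 1$ set
\[
C_m(V,S)=\operatorname{coker}\big(\pi_m\Diff(V,S)\to\pi_m\Diff V\big).
\]
The starting point is the following refinement of~\cite[Theorem 1.1]{BFK}.

\begin{thm}\label{thm: detect}
Let $V$ be indecomposable, and let $S$ be the soul of $h\in\RK(V)$.
For each $m\ge 1$ the group $C_m(V,S)$ is a quotient of a subgroup of
$\pi_m(\RK(V),h)$. For $m\ge 2$ the group $\ker\pi_{m-1}(\iota_N)$ is a quotient
of $C_m(V,S)$.
\end{thm}

This follows quickly from the continuity of souls proved in~\cite{BFK}.
Its advantage is that $C_m(V,S)$ can be studied outside any stable range, and
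this leads to our two main results. The first needs no sphere factor,
no list of examples, and no assumption on the fundamental group.

\begin{thm}\label{thm: all}
Let $V$ be an indecomposable manifold whose soul is orientable, of dimension $n$
and codimension $k\ge 3$. Then for every $h\in\RK(V)$ the group
$\pi_m(\RK(V),h)$ has an element of infinite order whenever
\begin{equation}\label{form: range}
m\ge 1,\qquad m+n\equiv 3\ (\mathrm{mod}\ 4),\qquad
4\lfloor k/2\rfloor-4\le m\le n+2k-5.
\end{equation}
There is always such an $m$, and there are at least $\lfloor n/4\rfloor$ of them.
\end{thm}

Theorem~\ref{thm: all} applies to each bundle $U$ in
\cite[Theorem 1.2\,(1)--(4)]{BFK}, and to its product with any closed
orientable manifold of $K\ge 0$. In particular it applies to $U\times S^l$
for every $l\ge 1$. For example, $\pi_{3n-5}\RK(TS^n)$ is infinite for even
$n\ge 4$. If $U$ is a nontrivial $\R^3$ bundle over $S^4$, then
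$\pi_3\RK(U)$ and $\pi_1\RK(U\times S^2)$ are infinite. The lowest degree
reached in~\cite{BFK} is $7$.

The second result gives what appear to be the first examples
with infinitely many nonzero rational homotopy groups.

\begin{thm}\label{thm: infinite}
Let $U$ be a simply-connected indecomposable manifold with a soul $S$ whose
normal bundle $\nu$ has rank $k\ge 3$. Let $B$ be a closed simply-connected
manifold of $K\ge 0$, possibly a point. Suppose that one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] $k$ is even and the rational Euler class of $\nu$ is zero,
\item[\textup{(2)}] $k$ is odd and $p_{(k-1)/2}(\nu)$ vanishes on the image of the
Hurewicz homomorphism,
\item[\textup{(3)}] $k=\dim S$, $\chi(S)\neq 0$, and $S$ is not a rational homology sphere,
\item[\textup{(4)}] $k$ is odd and $\dim B>0$.
\end{enumerate}
Then for every $h\in\RK(U\times B)$ the group $\pi_j(\RK(U\times B),h)\otimes\Q$
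is nonzero for all $j$ in an infinite arithmetic progression.
\end{thm}

Case (3) covers the tangent bundle of every compact simply-connected
homogeneous space of nonzero Euler characteristic that is not a rational
homology sphere. For $TCP^2$ one gets all $j\equiv 7\ (\mathrm{mod}\ 8)$ with $j>16$.
Cases (1) and (2) cover the indecomposable $\R^3$ and $\R^4$ bundles over $S^5$ and $S^7$,
and the indecomposable $\R^3$ bundles over $CP^2$, listed
in~\cite[Section 3]{BFK}.

One would like the conclusion of Theorem~\ref{thm: infinite} for every open
manifold of $K\ge 0$ whose soul has positive dimension and codimension at
least three. We do not prove this. We have not removed indecomposability,
without which souls can escape to infinity along a convergent sequence of metrics.
Our estimates do not treat nonorientable souls, and for some manifolds,
such as $TS^n$, they give only finitely many degrees. We also say nothing about
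codimension one and two. All our classes come from $\Diff V$, so they vanish in
the moduli space.
\vspace{5pt}

{\bf Structure of the paper.} Section~\ref{sec: geom} contains the geometric input
and the proof of Theorem~\ref{thm: detect}. In Section~\ref{sec: knots} we construct
families of knotted discs with nonzero Pontryagin classes, and in
Section~\ref{sec: sign} we combine them with the signature theorem to prove
Theorem~\ref{thm: all}. Section~\ref{sec: dax} sets up a double point invariant
with values in the homology of the free loop space. It is computed for explicit
families in Section~\ref{sec: fingers}, and Theorem~\ref{thm: infinite} is deduced in
Section~\ref{sec: infinite}.

\section{Geometric ingredients of Theorem~\ref{thm: detect}}\label{sec: geom}

For a closed submanifold $S$ of $V$ let $\mathcal X(S,V)=\Emb(S,V)/\Diff S$ be the
space of submanifolds diffeomorphic to $S$. Let $\mathcal X(V)$ be the disjoint union
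of these spaces over all diffeomorphism types. Curvature enters the paper only
through the soul theorem and the following results.

\begin{thm}[{\cite[Sections 2 and 3]{BFK}}]\label{thm: BFK}
Let $V$ be indecomposable.
\begin{enumerate}
\item[\textup{(i)}] Every metric in $\RK(V)$ has exactly one soul, and the resulting map
$\RK(V)\to\mathcal X(V)$ is continuous.
\item[\textup{(ii)}] The normal sphere bundles of any two souls are fiber homotopy
equivalent, over a homotopy equivalence of the souls. The codimension of a soul is at
most its dimension.
\item[\textup{(iii)}] The product of $V$ and a closed manifold of $K\ge 0$ is indecomposable.
\end{enumerate}
\end{thm}

From now on $V$ is identified with the total space of a Euclidean vector bundle $\nu$
of rank $k$ over a closed connected $n$-manifold $S$. We write $P\co V\to S$ for the
projection and set $d=n+k$.

If $\phi\in\Diff(V,S)$, then as $t\to 0$ the diffeomorphisms $v\mapsto t^{-1}\phi(tv)$
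converge to the bundle automorphism that $\phi$ induces on $\nu$. Hence
$\Diff(V,S)$ is homotopy equivalent to the group of orthogonal automorphisms of
$\nu$ that cover diffeomorphisms of $S$. Likewise, the subgroup
$\Diff(V,\mathrm{rel}\,S)$ that fixes $S$ pointwise is homotopy equivalent to the gauge
group of $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm: detect}]
Define $\theta_h\co\Diff V\to\RK(V)$ by $\theta_h(\phi)=(\phi^{-1})^*h$.
The soul of $\theta_h(\phi)$ is $\phi(S)$. By Theorem~\ref{thm: BFK}(i), the map
$\Diff V\to\mathcal X(S,V)$, $\phi\mapsto\phi(S)$, therefore factors continuously through
$\theta_h$. By isotopy extension this map is a Serre fibration, and its fiber is
$\Diff(V,S)$. So $\ker\pi_m(\theta_h)$ lies in the image of $\pi_m\Diff(V,S)$, and
$C_m(V,S)$ is a quotient of the image of $\pi_m(\theta_h)$.

Let $N$ be the unit disc bundle of $\nu$. In~\cite[Section 4]{BFK} the group
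$\ker\pi_{m-1}(\iota_N)$ is identified with the image of
$\pi_m\Diff V\to\pi_m\mathcal X(N,V)$. Orthogonal automorphisms preserve $N$,
so this homomorphism factors through $C_m(V,S)$.
\end{proof}

\section{Knotted discs and Pontryagin classes}\label{sec: knots}

Let $I=[-1,1]$, and let $K(n,k)$ be the group of diffeomorphisms of $\R^n\times\R^k$
supported in $I^n\times\R^k$. Differentiation along $\R^n\times\{0\}$ gives a map
$K(n,k)\to\Omega^nGL_d(\R)$. A class $\kappa\in\pi_mK(n,k)$ thus determines an element of
$\pi_{m+n}GL_d(\R)$, and hence a vector bundle $\xi_\kappa$ over $S^{m+n+1}$.

We need the following facts about the little discs operads $E_d$.
Here $\Map^h$ is the derived mapping space, and $\Inj(\R^n,\R^d)$ is the Stiefel manifold.

\begin{thm}\label{thm: operads}
Suppose $d-n\ge 3$.
\begin{enumerate}
\item[\textup{(i)}] \textup{(\cite{BW})} There is a homotopy fiber sequence
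\[
\Emb_\partial(D^n,D^d)\to\Omega^n\Inj(\R^n,\R^d)\to\Omega^n\Map^h(E_n,E_d).
\]
The first map is the derivative, and the second comes from the action of linear
isometries on little discs.
\item[\textup{(ii)}] \textup{(\cite{FTW})} The map $\Map^h(E_n,E_d)\to\Map^h(E_n,E_d^\Q)$ is a
rational equivalence of simply-connected spaces.
\item[\textup{(iii)}] \textup{(\cite{FTW})} If $d\ge 6$ and $d\le q\le 2d-5$, then
$\pi_q\Map^h(E_d,E_d^\Q)=0$, where the basepoint is the rationalization map.
\end{enumerate}
\end{thm}

Part (iii) is read off from~\cite[Corollary 5]{FTW} and the discussion after it.
The group in question is the $q$th homology of a graph complex. The one-loop part of
this homology lies in degrees below $d$, and the part of loop order $g\ge 2$ lies in
degrees at least $g(d-3)+2$.

The next lemma is essentially known; see~\cite{KW} and~\cite[Theorem B]{ME} for closely
related results. The families it produces are parametrized versions of Haefliger's
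knots~\cite{Hae}.

\begin{lem}\label{lem: knots}
Suppose that $k\ge 3$, $i\ge 2$, $k<2i+2\le d$, and $m=4i-1-n\ge 1$.
Then there is $\kappa\in\pi_mK(n,k)$ with $p_i(\xi_\kappa)\neq 0$.
\end{lem}

\begin{proof}
Assume first that $d=2i+2$. Restriction to $\R^n\times\{0\}$ gives a square
\[
\begin{array}{ccc}
K(n,k)&\longrightarrow&\Emb_\partial(D^n,D^d)\\
\downarrow&&\downarrow\\
\Omega^nGL_d(\R)&\longrightarrow&\Omega^n\Inj(\R^n,\R^d).
\end{array}
\]
By isotopy extension and the rescaling used in Section~\ref{sec: geom}, the vertical maps
identify the homotopy fibers of the rows over the basepoints with $\Omega^nGL_k(\R)$.
By Theorem~\ref{thm: operads}(i), a class $\alpha\in\pi_{4i-1}O(d)$ therefore comes from
$\pi_mK(n,k)$ as soon as it vanishes in $\pi_{4i-1}\Map^h(E_n,E_d)$.

Choose $\alpha$ whose vector bundle has $p_i\neq 0$, which is possible as $d>2i$.
Since $O(d)$ acts on $E_d$, the map $O(d)\to\Map^h(E_n,E_d^\Q)$ factors through
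$\Map^h(E_d,E_d^\Q)$. As $4i-1=2d-5\ge d$, parts (ii) and (iii) of
Theorem~\ref{thm: operads} show that $\alpha$ has finite order in
$\pi_{4i-1}\Map^h(E_n,E_d)$. So a nonzero multiple of $\alpha$ comes from $\pi_mK(n,k)$.

In general we start with $K(2i+2-k,k)$ and raise $n$ one step at a time.
A smooth loop $\psi_t$, $t\in I$, in $K(n-1,k)$ that is constant near its ends defines an
element $(t,x)\mapsto(t,\psi_t(x))$ of $K(n,k)$. Its derivative is block triangular, with
diagonal blocks $1$ and the derivative of $\psi_t$. Hence the resulting homomorphism
$\pi_{m+1}K(n-1,k)\to\pi_mK(n,k)$ preserves the stable class of $\xi_\kappa$.
\end{proof}

\section{Souls and the signature theorem}\label{sec: sign}

In this section we prove Theorem~\ref{thm: all}. We first recall that for a vector bundle
of rank $k$ the rational class $p_{\lfloor k/2\rfloor}$ depends only on the fiber homotopy type
of the sphere bundle. After passing to a double cover we may assume that the bundle is
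oriented. For even $k$ the class is the square of the Euler class. For odd $k$ its pullback to
the sphere bundle, which determines it, is $u^2$. Here $u$ is the Euler class of the vertical
tangent bundle, and it is the only class in degree $k-1$ for which the fiber integrals of $u$ and
$u^2$ are $2$ and $0$.

\begin{prop}\label{prop: sign}
If $S$ is orientable, $n\ge k\ge 3$, and $m$ satisfies \textup{(\ref{form: range})}, then
$C_m(V,S)$ has an element of infinite order.
\end{prop}

\begin{proof}
Set $j=m+1$ and $4i=n+j$. The upper bound on $m$ says that $2i+2\le d$.
We also have $i>\lfloor k/2\rfloor$. For $n\ge 4$ this follows from the lower bound on $m$,
and for $n=k=3$ we must have $m=4$ and $i=2$. Thus Lemma~\ref{lem: knots} gives
$\kappa\in\pi_mK(n,k)$ with $p_i(\xi_\kappa)\neq 0$.

Trivialize $\nu$ over a chart $\R^n\subset S$, and let $S^\circ=S\setminus\Int I^n$.
Extension by the identity sends $\kappa$ to a class in $\pi_m\Diff V$. We show that this class
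does not come from $\pi_m\Diff(V,S)$. The argument applies equally to all nonzero
multiples of $\kappa$, so this will prove the proposition.

Let $E\to S^j$ be the bundle with fiber $V$ obtained by clutching with this class, and let
$T_vE$ be its vertical tangent bundle. Then $E$ contains $S^j\times P^{-1}(S^\circ)$ as a
closed subset. The rest of $E$ is a bundle with contractible fiber. So the zero sections over
$S^j\times S^\circ$ and over $\{*\}\times S$ extend to a fiber homotopy equivalence
$S^j\times S\to E$, which we use to identify cohomology groups.

The pullback of $T_vE$ to $S^j\times S$ agrees with that of $TV|_S$ outside the top cell,
and on the top cell the two differ by the clutching function of $\xi_\kappa$. The coefficient of
$p_i$ in the Hirzebruch polynomial $L_i$ is nonzero, and therefore
\begin{equation}\label{form: L}
L(T_vE)=1\times\big(L(TS)\,L(\nu)\big)+\lambda,
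\qquad 0\neq\lambda\in H^{4i}(S^j\times S).
\end{equation}

Suppose that our class comes from $\pi_m\Diff(V,S)$. Then $E$ has a subbundle $Z$ such that
the pair $(E,Z)$ is a bundle with fiber $(V,S)$, and this pair is the standard one over
$*\in S^j$. The inclusion $Z\to E$ is a homotopy equivalence. Let $\hat\nu$ be the normal
bundle of $Z$ in $E$. We claim that
\begin{equation}\label{form: normal}
p_a(\hat\nu)=1\times p_a(\nu)\quad\text{for all }a.
\end{equation}
Write $p_a(\hat\nu)=1\times p_a(\nu)+\sigma\times\beta_a$, where $\sigma$ generates $H^j(S^j)$ and
$\beta_a\in H^{4a-j}(S)$. If $a>\lfloor k/2\rfloor$, both Pontryagin classes vanish.
If $a<\lfloor k/2\rfloor$, then $4a<j$ by (\ref{form: range}), so $\beta_a=0$.

It remains to treat $a=\lfloor k/2\rfloor$. Since $Z$ is compact, for large $r$ it is disjoint from the
product of $S^j$ with the radius $r$ sphere bundle of $\nu|_{S^\circ}$. The inclusion
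$E\setminus Z\to E$ is homotopy equivalent to the projection of the sphere bundle of $\hat\nu$,
because $V\setminus S$ deformation retracts to the boundary of a tubular neighborhood of $S$.
We thus get a map of spherical fibrations covering $S^j\times S^\circ\to E$.
It has degree $\pm 1$ on fibers, as one sees over $*\in S^j$. So over $S^j\times S^\circ$ the
sphere bundles of $\hat\nu$ and $\nu$ are fiber homotopy equivalent, and $\beta_a$ vanishes on
$S^\circ$. Its degree is $4a-j<4i-j=n$, hence $\beta_a=0$. This proves (\ref{form: normal}).

Since $TS^j$ is stably trivial, $TZ\oplus\hat\nu$ is stably isomorphic to $T_vE|_Z$.
By (\ref{form: L}) and (\ref{form: normal}) we get $L(TZ)=1\times L(TS)+\lambda$.
The signature theorem now says that the closed oriented $4i$-manifold $Z$ has nonzero
signature. But $Z$ is homotopy equivalent to $S^j\times S$, whose signature is zero.
\end{proof}

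\begin{proof}[Proof of Theorem~\ref{thm: all}]
By Theorem~\ref{thm: BFK}(ii) the soul of $h$ is orientable of dimension $n$, and $n\ge k$.
Now apply Proposition~\ref{prop: sign} and Theorem~\ref{thm: detect}.
The inequalities in (\ref{form: range}) hold for at least $n$ consecutive integers when $k\ge 4$,
and for $n+1$ when $k=3$. In both cases this number is at least $4$, which gives the last assertion.
\end{proof}

\section{Double points and the free loop space}\label{sec: dax}

In this section and the next, $S$ is simply-connected, $k\ge 3$, and $j>2d$.
We orient $S$ and $\nu$, and write $e$ for the Euler class of $\nu$.

Let $\mathcal PS$ be the space of all paths in $S$. The endpoint map $\mathcal PS\to S\times S$ is a
fibration, and the preimage of the diagonal is the free loop space $LS$. Let $Y$ be its
complement. Classes in $H^*(S)$ are pulled back to these spaces by the initial point, and a bar
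denotes the effect of reversing paths. As $\mathcal PS\simeq S$, the exact sequence of the pair and
the Thom isomorphism give, for $q>n$, an isomorphism
\[
\ell\co H_q(Y)\cong H_{q+1}(\mathcal PS,Y)\cong H_{q+1-n}(LS).
\]
It has the following properties.
\begin{enumerate}
\item[(a)] Up to sign, $\ell$ commutes with cap product by classes from $S$.
\item[(b)] $\ell(\bar a)=(-1)^n\,\overline{\ell(a)}$, because the flip of $S\times S$ acts by $-1$ on the
normal bundle of the diagonal.
\item[(c)] If $O\cong\R^n$ is a chart in $S$, the part of $Y$ over $O\times O$ is homotopy equivalent
to $S^{n-1}\times\Omega S$, and $\ell([S^{n-1}]\times w)=\pm w$ for $w\in H_*(\Omega S)$.
\end{enumerate}
Here and below we use the same letter for a class in $H_*(\Omega S)$ and for its image in $H_*(LS)$.
The same pair gives a fact observed by Menichi~\cite{Men}.

\begin{lem}\label{lem: euler}
If $\omega\in H^q(LS)$ and $q>0$, then $e(TS)\,\omega=0$.
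\end{lem}

\begin{proof}
Multiplication by $e(TS)$ is the composition of the Thom isomorphism
$H^q(LS)\cong H^{q+n}(\mathcal PS,Y)$ with the restriction to $LS$.
The restriction factors through $H^{q+n}(\mathcal PS)=0$.
\end{proof}

We now recall the double point invariant of Dax~\cite{Dax} and Hatcher--Quinn~\cite{HQ}, in
homological form. A \emph{filling} is a smooth family of maps $F_b\co S\to V$, $b\in D^{j+1}$, such that
$F_0$ is the inclusion and $F_b$ is an embedding for $b\in\partial D^{j+1}$.

Let $C$ be the compact manifold obtained from $S\times S$ by replacing the diagonal with its normal
sphere bundle $\partial C$. Consider the equation $F_b(x)=F_b(y)$ on $D^{j+1}\times\Int C$.
After division by the distance from $x$ to $y$, it extends over $\partial C$ as $dF_b(v)=0$.
For generic $F$ it is cut out transversally. Its solutions then form a compact oriented manifold
$\Delta(F)$ of dimension $q=j+1+n-k$, whose boundary lies in $D^{j+1}\times\partial C$.

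To $(b,x,y)\in\Delta(F)$ we assign the path $t\mapsto PF_{tb}(x)$ followed by the reverse of
$t\mapsto PF_{tb}(y)$. This maps $\Delta(F)$ to the pullback $\hat Y$ of $\mathcal PS$ to $C$, which is
homotopy equivalent to $Y$. On the boundary we have $x=y$, and the paths shrink canonically to
constant ones. So we get a class in $H_q(\hat Y,\partial C)$, where $\partial C$ is embedded by constant
paths. This group equals $H_q(Y)$ because $q>2n$. Applying $\ell$ we obtain
\[
\Dax(F)\in H_{j-k+2}(LS).
\]
The same construction with one more parameter shows that $\Dax(F)$ is invariant under homotopies
of fillings. In particular it is defined for all fillings.

\begin{lem}\label{lem: vanish}
Suppose that the restriction of $F$ to $\partial D^{j+1}$ is homotopic in $\Emb(S,V)$ to a map into
$\Diff S$. Then $\langle\omega,\Dax(F)\rangle=0$ for every $\omega\in H^{j-k+2}(LS)$ with $e\,\omega=0$.
\end{lem}

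\begin{proof}
Attaching the homotopy to $D^{j+1}$ as a collar adds no double points. So we may assume that
$F_b\in\Diff S$ for $b\in\partial D^{j+1}$. Then $F$ is homotopic through fillings to
$f=PF\co D^{j+1}\times S\to S$. Make $f$ generic as a family of maps into $S$, without changing it
at the center or on the boundary. Its double points form a manifold $\Delta(f)$ of dimension $q+k$,
which as above defines a class in $H_{q+k}(Y)$.

Next perturb $f$ to a filling $F'$ by a generic section $\sigma$ of $f^*\nu$ that vanishes at $b=0$.
Then $\Delta(F')$ is the zero set in $\Delta(f)$ of
\[
\big(\sigma(b,x)-\sigma(b,y)\big)/\operatorname{dist}(x,y),
\]
extended to the boundary by the derivative. This is a section of the pullback of $\nu$ under
$(b,x,y)\mapsto f_b(x)$, and that map is homotopic to $(b,x,y)\mapsto x$. Hence $\Delta(F')$ represents
$\pm\,e\cap[\Delta(f)]$. The paths assigned by $F'$ and by $f$ agree, because $PF'=f$.
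By (a), $\Dax(F)=\Dax(F')$ lies in $e\cap H_*(LS)$.
\end{proof}

\section{Families of fingers}\label{sec: fingers}

Let $M$ be the unit sphere bundle of $\nu$. We realize values of $\Dax$ by pushing a finger out of $S$
and letting it pass around its own tip. Similar families occur in the work of
Sakai--Watanabe~\cite{SW} on long knots, and in that of Budney--Gabai~\cite{BG} and
Kosanovi\'c~\cite{Kos} on arcs and circles.

\begin{prop}\label{prop: fingers}
Suppose that the algebra $H^*(M)$ is not generated by one element. Let $\omega\in H^{j-k+2}(LS)$
satisfy $e\,\omega=0$, and let $w\in H_{j-k+2}(\Omega S)$ lie in the image of $H_*(\Omega M)$. If
\[
\langle\omega,\ w+(-1)^d\,\bar w\rangle\neq 0,
\]
then $C_j(V,S)$ has an element of infinite order.
\end{prop}

\begin{proof}
Identify $V\setminus S$ with $M\times(0,\infty)$, and call the second coordinate the height.
Fix a chart $O\subset S$, a closed ball $A\subset M$ lying over $O$, a basepoint $*\in\partial A$, and a
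standard $n$-disc $D_0\subset\Int A$. Set
\[
M^\circ=M\setminus\Int A,\qquad W=M\setminus\partial D_0.
\]
Since $D_0$ has codimension $k-1$ in $M$, a meridian of $\partial D_0$ gives a based map
$S^{k-1}\to A\setminus\partial D_0$ that meets $D_0$ transversally at one point $p\in S^{k-1}$.
Together with the inclusion of $M^\circ$ it defines a map $M^\circ\vee S^{k-1}\to W$.

{\bf Step 1: a family of loops.} The manifold $M$ is closed and simply-connected, and its cohomology
is not singly generated. By a theorem of Halperin and Lemaire~\cite{HL}, the inclusion
$M^\circ\to M$ is then surjective on rational homotopy groups. By the Milnor--Moore theorem it is also
surjective on loop space homology. So $w$ lifts to a class $w^\circ\in H_*(\Omega M^\circ)$.

Let $\Phi$ be the homotopy fiber of the collapse $\rho\co M^\circ\vee S^{k-1}\to M^\circ$. A point of $\Phi$
is a point $x$ of the wedge together with a path in $M^\circ$ from $*$ to $\rho(x)$. Thus $\Phi$ is the union of
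$S^{k-1}\times\Omega M^\circ$ and the based path space of $M^\circ$, so
$\Phi\simeq S^{k-1}\wedge(\Omega M^\circ)_+$. This is a simply-connected suspension, hence its rational
Hurewicz homomorphism is onto. Choose $\beta\co S^{j+1}\to\Phi$ representing a nonzero multiple of
$[S^{k-1}]\times w^\circ$, and make it transverse to $\{p\}\times\Omega M^\circ$. The preimage $T$ of this
subspace is a closed oriented manifold. The path coordinate $c\co T\to\Omega M^\circ$ represents a nonzero
multiple of $w^\circ$.

Regard $\beta$ as a family of based loops in $\Phi$, parametrized by $z\in S^j$ and with time $t\in[1,2]$.
Project them to loops $\gamma_z$ in $W$, which we take to be smooth and constant near the ends.
The map $(z,t)\mapsto\gamma_z(t)$ is transverse to $D_0$, and the preimage of $D_0$ is $T$.

The path coordinate $c(z,t)$ is constant for $t=1$ and $t=2$. The concatenations of $c(z,\tau)$ with
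$\rho\gamma_z|_{[\tau,t]}$, for $1\le\tau\le t$, give a homotopy from $\rho\gamma_z|_{[1,t]}$ to $c(z,t)$
that is continuous in $(z,t)$. For $t=2$ it contracts the family $\rho\gamma_z$.
Since the meridian contracts in $A$, we conclude that the map
\begin{equation}\label{form: loops}
T\to\Omega S,\qquad (z,t)\mapsto P\gamma_z|_{[1,t]}\cdot(P\gamma_z)^{-1},
\end{equation}
where gaps are closed inside $O$, represents a nonzero multiple of $w$.

{\bf Step 2: a family of embeddings.} Fix a local section of $M\to S$ through $*$, and an $n$-frame at $*$
tangent to it. The $j$th homotopy group of the Stiefel manifold $\Inj(\R^n,\R^{d-1})$ is finite, as $j>2d$.
So after replacing $\beta$ by a multiple, we can lift the $\gamma_z$ to a family of based loops of $n$-frames
in $W$. The frames give a smooth family of small embedded discs $\delta_{z,t}\co D^n\to W$ centered at
$\gamma_z(t)$. We arrange that for $t$ near $1$ and $2$ they equal a fixed disc $\delta$, which lies in the
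local section and misses $D_0$.

Define immersed ribbons $R_z\co D^n\times[0,4]\to V$ as follows.
\begin{itemize}
\item For $t\in[0,1]$ let $R_z(u,t)=t\,\delta(u)$, using scalar multiplication in $\nu$.
\item For $t\in[1,2]$ let $R_z(u,t)=(\delta_{z,t}(u),t)\in M\times(0,\infty)$.
\item For $t\in[2,3]$ the ribbon makes an embedded half-turn from $\delta(D^n)\times\{2\}$ to
$D_0\times\{2\}$. This part is independent of $z$, lies over $O$, and has height above $2$ for $2<t<3$.
\item For $t\in[3,4]$ it descends vertically, so that $R_z(D^n\times\{t\})=D_0\times\{5-t\}$.
\end{itemize}
For $s\in[0,4]$ let $\phi_{z,s}\co S\to V$ be the inclusion outside the disc $R_z(D^n\times\{0\})\subset S$.
On this disc let it be the radial parametrization of the \emph{finger}
\[
R_z\big(\partial D^n\times[0,s]\ \cup\ D^n\times\{s\}\big),
\]
with corners rounded. We call the two pieces of the finger its tube and its cap. The cap is the image of a
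smaller concentric disc, and $\phi_{z,0}$ is the inclusion.

The discs $\delta_{z,t}$ miss $\partial D_0$, so the tube is embedded. Hence double points of $\phi_{z,s}$
occur only when $3<s<4$ and the cap $D_0\times\{t\}$, $t=5-s$, meets the ascending part of the tube at height $t$.
In particular $z\mapsto\phi_{z,4}$ is a map $\phi\co S^j\to\Emb(S,V)$, and the $\phi_{z,s}$ form a filling $F$ of it
with radial coordinate $s$.

When $z$ is the basepoint, $\gamma_z$ is constant and $\phi_{z,s}$ is an isotopy. So $\phi$ defines a class
in $\pi_j\Emb(S,V)$ based at the inclusion. This class depends additively on the class of the family of framed loops.

{\bf Step 3: the double points.} We have $\Delta(F)=\Delta_1\sqcup\Delta_2$, where on $\Delta_1$ the point $x$
is in the tube and $y$ is in the cap, and $\Delta_2$ is obtained by exchanging $x$ and $y$. Explicitly,
\[
\Delta_1=\{(z,t,u)\in S^j\times[1,2]\times S^{n-1}\ :\ \delta_{z,t}(u)\in D_0\}.
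\]
If the discs are small enough, this set is cut out transversally and is isotopic to $T\times S^{n-1}$.

Both $x$ and $y$ lie in $O$, so $\Delta_1$ maps to the part $S^{n-1}\times\Omega S$ of $Y$ described in (c).
The point $x$ lies in direction $u$ on a sphere that encloses $y$. Hence the first component of the map is
homotopic to $(z,t,u)\mapsto u$.

To find the second component, note that as $s$ varies the tracks of $x$ and $y$ are images under $R_z$ of paths in
the convex set $D^n\times[0,4]$. They can therefore be straightened to the core of the ribbon. Up to paths in $O$,
the track of $x$ projects to $P\gamma_z|_{[1,t]}$, and the track of $y$ projects to $P\gamma_z$. So the second
component is homotopic to (\ref{form: loops}). By (c) we get $\ell[\Delta_1]=rw$ for some rational $r\neq 0$.

Exchanging $x$ and $y$ multiplies the orientation of $S\times S$ by $(-1)^n$, and the coorientation of the diagonal in
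$V\times V$ by $(-1)^d$. Therefore $[\Delta_2]=(-1)^{n+d}\,\overline{[\Delta_1]}$, and (b) gives
\[
\Dax(F)=r\,\big(w+(-1)^d\,\bar w\big).
\]
Thus $\langle\omega,\Dax(F)\rangle\neq 0$, and by Lemma~\ref{lem: vanish} the class of $\phi$ does not come from
$\pi_j\Diff S$. The same holds for its nonzero multiples, since they are obtained from multiples of $\beta$.

{\bf Step 4: lifting to diffeomorphisms.} The restriction $\Diff V\to\Emb(S,V)$ is a fibration whose fiber is
homotopy equivalent to the gauge group of $\nu$. The $(j-1)$th homotopy group of the gauge group is finite,
because $S$ is compact and $\pi_qO(k)$ is finite for $q\ge 2k$. So a nonzero multiple of the class of $\phi$ lifts to
$\pi_j\Diff V$. By Step 3 the lift has infinite order in $C_j(V,S)$.
\end{proof}

\section{Manifolds with infinitely many nonzero rational homotopy groups}\label{sec: infinite}

It remains to find classes $\omega$ and $w$ as in Proposition~\ref{prop: fingers}.
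The cocycles in the next lemma are due to Vigu\'e-Poirrier and Sullivan~\cite{VS}.

\begin{lem}\label{lem: loops}
Let $X$ be a closed simply-connected manifold of positive dimension. There are integers $a,p\ge 0$ and $b>0$,
and for each $r\ge 1$ classes $\omega_r\in H^{a+rb}(LX)$ and $w_r\in H_{a+rb}(\Omega X)$, such that
\[
\langle\omega_r,w_r\rangle\neq 0\qquad\text{and}\qquad \bar w_r=(-1)^{p+r}w_r.
\]
\end{lem}

\begin{proof}
The minimal model of $X$ has a generator of odd degree, because $H^*(X)$ is finite-dimensional and nontrivial.
Let $y$ be one of least odd degree, and let $x_1,\dots,x_p$ be the generators of smaller degree.
Then the $x_i$ are closed and of even degree, and $dy$ is a polynomial in them.

By~\cite{VS} a model of $LX$ is obtained by adjoining, for each generator $v$, a generator $sv$ of degree $|v|-1$.
Its differential is $d(sv)=-s(dv)$, where $s$ is extended as a derivation. The elements $sx_i$ are closed and of odd degree,
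and $d(sy)$ lies in the ideal they generate. Hence
\[
\omega_r=sx_1\cdots sx_p\,(sy)^r
\]
is a cocycle. Its degree is $a+rb$ with $a=\sum(|x_i|-1)$ and $b=|y|-1$.

On $\Omega X$ the generators $sv$ are dual to a basis of $\pi_*(\Omega X)\otimes\Q$, which is the space of primitive
elements of $H_*(\Omega X)$. Let $\alpha_i$ and $\eta$ be the basis elements dual to $sx_i$ and $sy$. Let $w_r$ be the
graded symmetrization of the Pontryagin product $\alpha_1\cdots\alpha_p\,\eta^r$.
Applying the iterated coproduct to $w_r$ shows that $\langle\omega_r,w_r\rangle\neq 0$.
Reversal of loops induces the antipode, which multiplies a symmetrized product of $p+r$ primitive elements by $(-1)^{p+r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: infinite}]
Let $M$ be the sphere bundle of $\nu$, and set $d=\dim(U\times B)$. By Theorem~\ref{thm: BFK} the manifold $U\times B$
is indecomposable, and the normal sphere bundle of the soul of $h$ is fiber homotopy equivalent to $M\times B\to S\times B$.
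The hypotheses of Proposition~\ref{prop: fingers} depend only on the fiber homotopy type. So by Theorem~\ref{thm: detect}
it suffices to verify them for this bundle, for an arithmetic progression of degrees $j$.

Rationally, the connecting homomorphism in the homotopy sequence of $M\to S$ is given by evaluating a characteristic
class on spheres. This class is $e$ if $k$ is even, and $p_{(k-1)/2}(\nu)$ if $k$ is odd. So the connecting homomorphism
vanishes in cases (1) and (2). It also vanishes in case (3), where $k$ is even, because a closed manifold that receives
a map of nonzero degree from a sphere is a rational homology sphere. Thus in these three cases $M\to S$ is surjective on
rational homotopy groups, and hence on loop space homology.

Set $X=S$ in cases (1)--(3), and $X=B$ in case (4). Pull the classes $\omega_r$ of Lemma~\ref{lem: loops} back to
$L(S\times B)$, and push the classes $w_r$ forward to $\Omega(S\times B)$. In all cases $w_r$ comes from $\Omega(M\times B)$.
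Moreover $e\,\omega_r=0$. Indeed, $e=0$ in cases (1), (2) and (4). In case (3) the class $e$ is a multiple of $e(TS)$,
and Lemma~\ref{lem: euler} applies.

A closed simply-connected manifold of positive dimension has nonzero rational homotopy in some odd degree. If its cohomology
is singly generated, then its rational homotopy in odd degrees has total dimension one. For $M\times B$ this dimension is at
least two. In cases (1)--(3) both $S^{k-1}$ and $S$ contribute to it, and in case (4) both $M$ and $B$ do.
So $H^*(M\times B)$ is not singly generated.

Finally, if $r\equiv p+d\ (\mathrm{mod}\ 2)$, then
\[
\langle\omega_r,\ w_r+(-1)^d\,\bar w_r\rangle=2\langle\omega_r,w_r\rangle\neq 0.
\]
Hence Proposition~\ref{prop: fingers} applies to $j=a+rb+k-2$ for every such $r$ with $j>2d$.
\end{proof}

\end{document}
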